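# Sharp propagation of singularities for heat equations with space-dependent time delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the heat equation with a constant delay $\tau$, Wang, Yu and Zhang proved that a Sobolev singularity of the initial datum returns at the times $j\tau$, weaker by two parabolic orders at each return. We let the delay and its coefficient be smooth functions of $x$, with no assumption on the critical set of the delay. For every $L^2$ datum, every $j$ and all real $\alpha,\beta\ge0$, we give a necessary and sufficient condition for the solution to lie in $H^\alpha_tH^\beta_x$ near $(j\tau(x_0),x_0)$. The datum splits into two parts whose singularities cannot cancel. The part on the critical set of $\tau$ obeys the constant-delay law, in the optimal range $\alpha<j+\frac12$. The other part obeys a different law, with the threshold $\alpha+\beta=2j+\frac12$, in which the weight $|\nabla\tau|^{-s}$ replaces $s$ derivatives.

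## 1. Introduction

### 1.1 Equation under study

Let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ domain. Fix real functions $a,\tau\in C^\infty(\overline\Omega)$ with $\min\tau>0$, and put $Q=\{(t,x):x\in\Omega,\ -\tau(x)<t<0\}$. We consider
$$
\begin{cases}
\partial_ty(t,x)=\Delta y(t,x)+a(x)\,y(t-\tau(x),x)&\text{in }(0,\infty)\times\Omega,\\
y=0&\text{on }(0,\infty)\times\partial\Omega,\\
y(0,\cdot)=y_0\ \text{ in }\Omega,\qquad y=\phi\ \text{ in }Q,
\end{cases}\tag{1.1}
$$
with real data $y_0\in L^2(\Omega)$ and $\phi\in L^2(Q)$. Solving the inhomogeneous heat equation on successive intervals of length $\min\tau$ gives a unique mild solution. We denote it by $y$ and regard it as a function on $\{t>-\tau(x)\}$.

### 1.2 History, motivation and aim

In delay ODEs, a discontinuity returns in weakened form at the so-called breaking points [1]. For heat equations with memory, propagation of singularities along the time axis was established in [10]. The closest earlier result is due to Wang, Yu and Zhang [9, Theorem 2.1]. For constants $\tau>0$ and $a\ne0$, for $\phi\in C_0^\infty(Q)$, and for integers $s\ge0$ and $0\le\alpha\le j$, they proved
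$$
y_0\in H^s_{loc}(x_0)\iff y\in H^{\alpha,\,s+1+2(j-\alpha)}_{loc}(j\tau,x_0).\tag{1.2}
$$
They also treated rough histories. Ding, Liu and Lo [4] later used jumps of time derivatives to recover a constant delay from boundary data.

Two considerations lead us to (1.1).

- **(m1)** Space-dependent delays occur in population models whose maturation time varies with the habitat [7]. We know of no analogue of (1.2) for such delays.
- **(m2)** A constant delay commutes with the heat operator, and its singular surfaces $\{t=j\tau\}$ are characteristic. A variable delay does not commute with it, and for $j\ge1$ the surface $\{t=j\tau(x)\}$ is characteristic only at critical points of $\tau$. The critical set may be as irregular as a Cantor set of positive measure.

Our aim is to find the exact replacement for (1.2), for all smooth delays and all nonnegative exponents.

### 1.3 Notation, spaces and concepts

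We write $\mathbb N=\{0,1,\dots\}$, $\Lambda=\{1,2,4,\dots\}$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $D=-i\nabla_x$. The norm of $L^2(\mathbb R^n)$ is $\|\cdot\|$, and $B_r$ is the ball of radius $r$ about $0$. Functions on $\Omega$ or $Q$ are extended by zero unless another extension is specified. The signs $\lesssim$ and $\simeq$ denote one-sided and two-sided bounds up to constants.

A *cutoff* at a point is a real $C_0^\infty$ function equal to $1$ near that point. We say that $u\in H^{\alpha,\beta}_{loc}(t_0,x_0)$ if $\rho u\in H^\alpha(\mathbb R;H^\beta(\mathbb R^n))$ for some cutoff $\rho$ at $(t_0,x_0)$. The space $H^s_{loc}(x_0)$ and the isotropic space $H^r_{loc}(t_0,x_0)$ are defined likewise.

Given $j\in\mathbb N$ and real $\alpha,\beta\ge0$, we always put
$$
s=2\alpha+\beta-2j-1,\qquad Z=\{x:j\nabla\tau(x)=0\},\qquad f^\flat=\mathbf 1_Zf,\qquad f^\sharp=f-f^\flat .
$$
Thus $s$ has the same meaning as in (1.2). Note that
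$$
s+\beta-2j=2\big(\alpha+\beta-2j-\tfrac12\big).\tag{1.3}
$$

Fix $0\le g\in C_0^\infty(B_1)$ with $\|g\|=1$. The wave packet transform at scale $1/\lambda$ is
$$
W_\lambda f(x,\xi)=(2\pi)^{-n/2}\int g(z)f(x+z/\lambda)e^{-iz\cdot\xi}\,dz .
$$

**Definition 1.1.** Let $M_\beta(p,\xi)=\langle\xi-jp\rangle^\beta\prod_{k=0}^j\langle\xi-kp\rangle^{-2}$. For $f\in L^2$ and a measurable set $U$, put
$$
I_\lambda(f;U)=\int_1^4\!\!\int_U\!\int_{\mathbb R^n}M_\beta\big(\theta\lambda\nabla\tau(x),\xi\big)^2|W_\lambda f(x,\xi)|^2\,d\xi\,dx\,d\theta,
\qquad
\mathcal N(f;U)=\sum_{\lambda\in\Lambda}\lambda^{2s}I_\lambda(f;U).
$$

### 1.4 Plan of this paper

Section 2 states the results. Section 3 contains the local estimates, and Section 4 represents the solution modulo smooth functions. The theorems are proved in Section 5 and applied to examples in Section 6. Section 7 proves two auxiliary lemmas.

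## 2. Main results

The first theorem determines the regularity of $y$ at every return of the initial singularity.

**Theorem 2.1.** *Let $y_0\in L^2(\Omega)$ and $\phi\in C_0^\infty(Q)$, and let $x_0\in\Omega$ satisfy $a(x_0)\neq0$. Let $j\in\mathbb N$ and $\alpha,\beta\in[0,\infty)$. Then $y\in H^{\alpha,\beta}_{loc}(j\tau(x_0),x_0)$ if and only if both of the following conditions hold.*

**(A)** *If $\alpha<j+\frac12$, then $y_0^\flat\in H^s_{loc}(x_0)$. If $\alpha\ge j+\frac12$, then $y_0^\flat=0$ near $x_0$.*

**(B)** *If $\alpha+\beta\ge2j+\frac12$, then $y_0^\sharp=0$ near $x_0$. If $\alpha+\beta<2j+\frac12$ and either $s>0$ or $s=\beta=0$, then $\mathcal N(y_0^\sharp;U)<\infty$ for some neighborhood $U$ of $x_0$. Nothing is required of $y_0^\sharp$ in the remaining cases.*

*Moreover, $y$ is smooth outside $\Sigma=\{(k\tau(x),x):k\in\mathbb N,\ x\in\Omega\cap\operatorname{supp}y_0\}$, and it is singular at every point of $\Sigma$ where $a\neq0$.*

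**Remark 2.2.**

(i) For constant $\tau$ we have $y_0^\sharp=0$, so the theorem contains [9, Theorem 2.1]. It extends (1.2) to variable $a$, to real exponents and to all $\alpha<j+\frac12$, and it shows that this range is optimal.

(ii) Let $j\ge1$ and $s\ge0$. The theorem shows that the following three statements are equivalent:

- $y\in H^{0,s+1+2j}_{loc}(j\tau(x_0),x_0)$;
- $y\in H^{\alpha,s+1+2(j-\alpha)}_{loc}(j\tau(x_0),x_0)$ for all $\alpha\in[0,j]$;
- $y_0\in H^s_{loc}(x_0)$ and $y_0\nabla\tau=0$ near $x_0$.

Hence (1.2) holds for all data and all $\alpha\le j$ *if and only if* $\tau$ is constant near $x_0$.

The second theorem turns (B) into an elementary condition whenever $y_0$ has the regularity in (1.2).

**Theorem 2.3.** *In the setting of Theorem 2.1, let $j\ge1$ and $\alpha+\beta<2j+\frac12$.*

(i) *Suppose that $s>0$. Condition* (B) *holds if*
$$
\int_{U\setminus Z}\frac{|y_0|^2}{|\nabla\tau|^{2s}}\,dx<\infty\quad\text{for some neighborhood $U$ of $x_0$.}\tag{2.1}
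$$
*If $y_0\in H^s_{loc}(x_0)$, then* (B) *is equivalent to* (2.1).

(ii) *Suppose that $s=\beta=0$. Condition* (B) *holds if $\int_{U\setminus Z}|y_0|^2\log(2+|\nabla\tau|^{-1})\,dx<\infty$ for some neighborhood $U$ of $x_0$.*

The third theorem shows that a nonconstant delay also smooths rough histories faster.

**Theorem 2.4.** *Let $y_0\in L^2(\Omega)$, $\phi\in L^2(Q)$, $a(x_0)\ne0$ and $t_0>-\tau(x_0)$. Put $z_k=(t_0+k\tau(x_0),x_0)$. The following hold for $j\ge1$ and $r\in\mathbb R$.*

(i) *If $y\in H^{r+2j}_{loc}(z_j)$, then $y\in H^r_{loc}(z_0)$.*

(ii) *If $\nabla\tau(x_0)\neq0$ and $y\in H^r_{loc}(z_0)$, then $y\in H^{r+2j-1}_{loc}(z_j)$.*

**Remark 2.5.** For a constant delay, the gain in this isotropic scale is in general at most $j$; apply Theorem 2.1 to a smooth datum. Theorem 2.4 is not an equivalence, but its gap is one derivative for every $j$.

**Strategy to prove main theorems.**

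- **(s1)** As in [9], we expand $y$ according to the number of delays and localize by hypoellipticity. After a Fourier transform in time, the $j$-th term is a product of resolvents and oscillating factors $e^{-i\sigma\tau}$.
- **(s2)** Wave packets of width $\sigma^{-1/2}$ give two-sided estimates for this product. The method goes back to Córdoba and Fefferman [3], and we use it in the form found in [2, 5].
- **(s3)** An absorption argument shows that, away from $Z$, regularity in space forces regularity in time. This separates $y_0^\sharp$ from $y_0^\flat$.

**Novelty.**

- **(n1)** The criterion covers every smooth delay, every $L^2$ datum and all endpoint exponents.
- **(n2)** The threshold $2j+\frac12$ and the weight $|\nabla\tau|^{-s}$ have no counterpart for constant delays.

## 3. Local regularity properties for the heat resolvent

In this section $\tau$ and $c$ are real functions on $\mathbb R^n$, each the sum of a constant and a $C_0^\infty$ function. We assume that $\tau>0$ and $c\ne0$ everywhere. For $\lambda\in\Lambda$ and $\theta\in[1,4]$, put
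$$
q=\lambda\nabla\tau,\qquad R=(\lambda^{-2}+i\theta+|D/\lambda|^2)^{-1},\qquad E=c\,e^{-i\theta\lambda^2\tau},\qquad T_k=(RE)^kR,\qquad T=T_j .
$$
All implicit constants are independent of $\lambda$ and $\theta$.

A weight $m(x,\xi)>0$, possibly depending on parameters, is *admissible* if
$$
m(x',\xi')\le C_0\big(1+\lambda|x-x'|+|\xi-\xi'|\big)^{N_0}m(x,\xi)
$$
with fixed $C_0,N_0$. Our estimates depend on $m$ only through these two constants. Products and real powers of admissible weights are admissible. Since $|q(x)-q(x')|\lesssim\lambda|x-x'|$, so are $\langle q\rangle$ and $m(x,\xi-\theta q(x))$. The weight $1+\lambda\operatorname{dist}(x,G)$ is admissible uniformly in the nonempty set $G$.

We write
$$
\|v\|_m=\|m\,W_\lambda v\|_{L^2(\mathbb R^{2n})},\qquad |v|_{\gamma,\lambda}=\|\langle D/\lambda\rangle^\gamma v\| .
$$
As a weight, $M_\beta$ stands for $M_\beta(\theta q(x),\xi)$.

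The main estimate of this section is the following.

**Proposition 3.1.** *For admissible $m$, $0\le k\le j$ and $f\in L^2(\mathbb R^n)$,*
$$
\|T_kf\|_m\simeq\|f\|_{m_k},\qquad m_k(x,\xi)=m\big(x,\xi-k\theta q(x)\big)\prod_{l=0}^k\langle\xi-l\theta q(x)\rangle^{-2}.
$$
*In particular, $\|Tf\|_{\omega\langle\xi\rangle^\beta}\simeq\|f\|_{\omega M_\beta}$ for every admissible $\omega=\omega(x)$.*

We use two lemmas of a standard kind, which are proved in Section 7. Below, $\nu$ denotes a multi-index.

**Lemma 3.2.** *Let $m$ be admissible.*

(i) *If $|\partial^\nu b(\xi)|\le C_\nu\langle\xi\rangle^\gamma$ for all $\nu$, then $\|b(D/\lambda)v\|_m\lesssim\|v\|_{\langle\xi\rangle^\gamma m}$.*

(ii) *Suppose that $|\partial^\nu b(x)|\le C_\nu\lambda^{|\nu|}$ for all $\nu$, and that $\varphi$ is real with $|\partial^\nu\varphi|\le C_\nu\lambda^{|\nu|}$ for $|\nu|\ge2$. Then $\|be^{i\varphi}v\|_m\lesssim\|v\|_{m'}$, where $m'(x,\xi)=m(x,\xi+\nabla\varphi(x)/\lambda)$.*

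(iii) *If $m=m(x)$, then $\|v\|_m\simeq\|mv\|$. If $m=m(\xi)$, then $\|v\|_m\simeq\|m(D/\lambda)v\|$.*

**Lemma 3.3.** *Let $k\ge1$ be an integer and $N\ge2k+2n$. For nonempty $G\subset\mathbb R^n$, put $\omega=(1+\lambda\operatorname{dist}(x,G))^{-N}$. Then, uniformly in $G$ and $v\in H^k(\mathbb R^n)$,*
$$
\|\omega v\|\lesssim\|\omega^2v\|+\lambda^{-k}\|\nabla^kv\| .
$$

*Proof of Proposition 3.1.* Apply Lemma 3.2(i) to $R$ and $R^{-1}$, and Lemma 3.2(ii) to $E$ and $E^{-1}$. This gives
$$
\|Rv\|_m\simeq\|v\|_{\langle\xi\rangle^{-2}m},\qquad\|Ev\|_m\simeq\|v\|_{m(x,\xi-\theta q)}.
$$
The proposition follows by iteration. ∎

We record some elementary facts. For $j\ge1$,
$$
M_\beta(p,\xi)\lesssim\langle p\rangle^{\beta-2j}\quad(0\le\beta\le2j+2),\qquad
M_\beta(p,\xi)\lesssim\langle\xi\rangle^{\beta-2j}\quad(0\le\beta\le2j).\tag{3.1}
$$
Indeed, if $|\xi|\ge2j|p|$, then $M_\beta\simeq\langle\xi\rangle^{\beta-2j-2}$. Otherwise $\langle\xi\rangle+\langle\xi-jp\rangle\lesssim\langle p\rangle$, and $|\xi-kp|\ge|p|/2$ for all but at most one $k$. Directly from the definition,
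$$
M_\beta(p,\xi)\simeq\langle p\rangle^{\beta-2j}\ \text{ for }|\xi|\le1,\qquad
M_\beta(p,\xi)\simeq\langle\xi\rangle^{\beta-2j-2}\ \text{ for bounded }p.\tag{3.2}
$$
By (3.1) and Lemma 3.2(iii), for $j\ge1$ and $\beta\le2j+2$,
$$
\mathcal N(f;\mathbb R^n)\lesssim\int|f|^2\sum_{\lambda\in\Lambda}\lambda^{2s}\langle\lambda\nabla\tau\rangle^{2\beta-4j}\,dx.\tag{3.3}
$$
Plancherel's theorem gives
$$
\int\langle\xi\rangle^{2\gamma}|W_\lambda v(x,\xi)|^2d\xi=\|g\,v(x+\cdot/\lambda)\|_{H^\gamma}^2.\tag{3.4}
$$
Let $\mathcal F$ be the unitary Fourier transform in space. By continuity of translations, $W_\lambda f\to f(x)\mathcal Fg(\xi)$ in $L^2(\mathbb R^{2n})$ as $\lambda\to\infty$. Since $\mathcal Fg(0)>0$, there is $c_g>0$ such that, for every measurable $A$,
$$
\lim_{\lambda\to\infty}\int_A\int_{B_1}|W_\lambda f|^2\,d\xi\,dx=c_g\int_A|f|^2\,dx.\tag{3.5}
$$

## 4. Explicit expression of solutions

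Assume the hypotheses of Theorem 2.1. Extend the germs of $\tau$ and $c=ae^{-\tau}$ at $x_0$ to functions as in Section 3, and keep the same names for the extensions. Let
$$
L=\partial_t+1-\Delta,\qquad L_\sigma=1+i\sigma-\Delta,\qquad\Theta u(t,x)=u(t-\tau(x),x).
$$
The operator $L$ is hypoelliptic: a distribution $u$ is smooth wherever $Lu$ is smooth [6, Section 11.1]. Its inverse $L^{-1}$ is the Fourier multiplier $(1+i\sigma+|\xi|^2)^{-1}$.

For real $f\in L^2(\mathbb R^n)$, define
$$
u_0[f]=L^{-1}(\delta_0\otimes f),\qquad u_k[f]=L^{-1}(c\,\Theta u_{k-1}[f])\quad(k\ge1).
$$
These functions are real, lie in $L^2(\mathbb R^{1+n})$ and vanish for $t<0$. With $\hat u(\sigma)=\int e^{-i\sigma t}u\,dt$, we have
$$
\hat u_k(\sigma)=(L_\sigma^{-1}ce^{-i\sigma\tau})^kL_\sigma^{-1}f,\qquad
\hat u_k(\theta\lambda^2)=\lambda^{-2k-2}T_kf.\tag{4.1}
$$
Let $\mathcal X^{\alpha,\beta}$ be the linear space of all $f$ such that $u_j[f]\in H^{\alpha,\beta}_{loc}(j\tau(x_0),x_0)$.

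**Proposition 4.1.**

(i) *The solution $y$ is smooth outside $\Sigma$. If $f=y_0$ near $x_0$, then $e^{-t}y-u_j[f]$ is smooth near $(j\tau(x_0),x_0)$.*

(ii) *Membership of $f$ in $\mathcal X^{\alpha,\beta}$ depends only on the germ of $f$ at $x_0$. It holds if and only if, for some cutoff $\chi$ at $x_0$,*
$$
\int_0^\infty\langle\sigma\rangle^{2\alpha}\|\chi\hat u_j(\sigma)\|_{H^\beta}^2\,d\sigma<\infty.\tag{4.2}
$$
*For $\beta\le2j+2$, condition* (4.2) *is equivalent to*
$$
\sum_{\lambda\in\Lambda}\lambda^{2s-2\beta}\int_1^4\|\chi Tf\|^2_{H^\beta}\,d\theta<\infty.\tag{4.3}
$$

*Proof.* (i) Let $w=e^{-t}\mathbf 1_{t>0}\,y$. It differs from $e^{-t}y$ by the smooth function $e^{-t}\phi$. With the original coefficients,
$$
Lw=\delta_0\otimes y_0+ae^{-\tau}\Theta(w+e^{-t}\phi)\quad\text{in }\mathbb R\times\Omega .
$$
Suppose that $(t,x)\notin\{0\}\times\operatorname{supp}y_0$ and that $w$ is smooth near $(t-\tau(x),x)$. By hypoellipticity, $w$ is then smooth near $(t,x)$. Starting from $t<0$, we obtain smoothness outside $\Sigma$.

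Near $(0,x_0)$, the distribution $L(w-u_0)$ is smooth. Near $(k\tau(x_0),x_0)$ with $k\ge1$, we have $L(w-u_k)=c\,\Theta(w-u_{k-1})$ modulo a smooth function. The second assertion follows by induction on $k$.

(ii) The same induction shows that $u_k[f]$ is smooth outside $\{(k\tau(x),x):x\in\operatorname{supp}f\}$. This proves the assertion about germs.

Let $\rho(t)$ be smooth, bounded with all its derivatives, and supported in $(k\max\tau,\infty)$. We claim that $\rho u_k\in H^l(\mathbb R^{1+n})$ for every $l$. We have
$$
L(\rho u_k)=\rho'u_k+\rho c\,\Theta u_{k-1},
$$
where the last term is absent for $k=0$. The operator $\Theta$ preserves $H^l$, and $L^{-1}$ maps $H^l$ to $H^{l+1}$. The claim follows by induction on $k$ and, for fixed $k$, on $l$.

Consequently, $(1-\psi(t))\chi(x)u_j$ lies in every $H^l$ whenever $\psi\in C_0^\infty(\mathbb R)$ equals $1$ near $j\tau(\operatorname{supp}\chi)$. This gives the criterion (4.2); only $\sigma>0$ is needed because $u_j$ is real. Finally, $\hat u_j(\sigma)$ is bounded in $H^{2j+2}$ for $0\le\sigma\le1$. The substitution $\sigma=\theta\lambda^2$ and (4.1) give (4.3). ∎

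## 5. Proofs of main results

We keep the setting of Section 4 and define $Z$, $f^\flat$, $f^\sharp$ and $\mathcal N$ with the extended delay. When $j=0$, the function $u_j$ does not involve $\tau$, so we take $\tau$ constant. Thus $Z=\{\nabla\tau=0\}$ in all cases, and $f^\sharp=0$ if $j=0$.

For $\beta\le2j+2$, each term of $\mathcal N$ is finite. Since $g$ has compact support, the condition that $\mathcal N(f;U)<\infty$ for some neighborhood $U$ of $x_0$ depends only on the germs of $f$ and $\tau$.

Let $F$ be the closed set where all derivatives of $\tau$ of positive order vanish. The gradient of a smooth function vanishes almost everywhere on its zero set. Applying this repeatedly gives $|Z\setminus F|=0$, so $\operatorname{supp}f^\flat\subset F$. By Taylor's formula,
$$
|\partial^\nu\tau(x)|\le C_{\nu,N}\operatorname{dist}(x,F)^N\qquad(|\nu|\ge1,\ N\in\mathbb N).\tag{5.1}
$$
In particular, for all large $\lambda$,
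$$
W_\lambda f(x,\cdot)=W_\lambda f^\sharp(x,\cdot)\quad\text{whenever }|q(x)|\ge1.\tag{5.2}
$$

### 5.1 Proof of Theorem 2.1

We need five lemmas. The first treats data carried by the critical set.

**Lemma 5.1.** *Let $\operatorname{supp}f\subset F$ and $\alpha<j+\frac12$. Then $f\in\mathcal X^{\alpha,\beta}$ if and only if $f\in H^s_{loc}(x_0)$.*

*Proof.* Put $V_k(\sigma)=(L_\sigma^{-1}c)^kL_\sigma^{-1}f$ and $\Gamma=(\langle\sigma\rangle-\Delta)^{1/2}$. Fix $0<\varepsilon\le\frac14$ with $\alpha+\varepsilon\beta<j+\frac12$. Call a family of functions *negligible* if its $H^l$ norm is $O(\langle\sigma\rangle^{-N})$ for all $l$ and $N$.

*Step 1. The functions $V_k$ concentrate on $F$.*

Let $\mathcal I$ be the class of families $b=b_\sigma(x)$ that vanish to infinite order on $F$ and satisfy $|\partial^\nu b|\le C_\nu\langle\sigma\rangle^{\varepsilon|\nu|}$ for all $\nu$. It is stable under multiplication by $c$ and under $\langle\sigma\rangle^{-\varepsilon}\partial_{x_i}$. We claim that
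$$
\|\Gamma^l(bV_k)\|\lesssim\langle\sigma\rangle^{\varepsilon l}\qquad(b\in\mathcal I,\ k,l\in\mathbb N).\tag{5.3}
$$
This is clear for $l=0$. We have
$$
L_\sigma(bV_k)=bcV_{k-1}-2\operatorname{div}(V_k\nabla b)+V_k\Delta b,
$$
where for $k=0$ the first term is replaced by $bf=0$. Therefore
$$
\|\Gamma^{l+1}(bV_k)\|\lesssim\|\Gamma^l(bcV_{k-1})\|+\|\Gamma^l(V_k\nabla b)\|+\langle\sigma\rangle^{-1/2}\|\Gamma^l(V_k\Delta b)\|.
$$
Induction on $k$, and on $l$ for fixed $k$, proves (5.3). Since $\Gamma\ge\langle\sigma\rangle^{1/2}$ and $l$ is arbitrary, $bV_k$ is negligible.

*Step 2. We may replace $\hat u_j$ by $V_j$ in* (4.2).

By Step 1, the family
$$
[\Delta,e^{-ik\sigma\tau}]V_k=e^{-ik\sigma\tau}\big(-2ik\sigma\operatorname{div}(V_k\nabla\tau)+ik\sigma V_k\Delta\tau-k^2\sigma^2|\nabla\tau|^2V_k\big)
$$
is negligible. Comparing the recursions for $\hat u_k$ and $V_k$, we find by induction that $\hat u_k-e^{-ik\sigma\tau}V_k$ is negligible.

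By mollification, choose $\zeta_\sigma$ equal to $1$ near $F$, supported within distance $\langle\sigma\rangle^{-\varepsilon}$ of $F$, and such that $1-\zeta_\sigma\in\mathcal I$. Put $b_\pm=\zeta_\sigma e^{\pm ij\sigma\tau}$. Both $\hat u_j-b_-V_j$ and $V_j-b_+\hat u_j$ are negligible.

By (5.1), $|\partial^\nu b_\pm|\le C_\nu\langle\sigma\rangle^{\varepsilon|\nu|}$. A dilation then gives
$$
\|b_\pm v\|_{H^\beta}\lesssim\|v\|_{H^\beta}+\langle\sigma\rangle^{\varepsilon\beta}\|v\| .
$$
Also $\|\hat u_j\|+\|V_j\|\lesssim\langle\sigma\rangle^{-j-1}$. Hence each of $\|\chi\hat u_j\|_{H^\beta}$ and $\|\chi V_j\|_{H^\beta}$ is bounded by a multiple of the other plus $O(\langle\sigma\rangle^{\varepsilon\beta-j-1})$. By the choice of $\varepsilon$, this error contributes a finite amount to (4.2).

*Step 3. Conclusion.*

Let $\|v\|_{(k)}=\|\langle D\rangle^\beta\Gamma^{-2k}v\|$. We have
$$
\langle\sigma\rangle+|\xi+\eta|^2\le2\langle\eta\rangle^2(\langle\sigma\rangle+|\xi|^2).
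$$
By Young's inequality, multiplication by $c$, by $1/c$ or by a cutoff is therefore bounded in each of these norms, uniformly in $\sigma$.

If $\chi=1$ near the support of a cutoff $\chi_1$, then $\chi_1f=\chi_1L_\sigma(c^{-1}L_\sigma)^j(\chi V_j)$. It follows that
$$
\|\chi_1f\|_{(j+1)}\lesssim\|\chi V_j\|_{H^\beta}\lesssim\|f\|_{(j+1)}.\tag{5.4}
$$
Since $0\le\alpha<j+\frac12$,
$$
\int_0^\infty\frac{\langle\sigma\rangle^{2\alpha}\langle\xi\rangle^{2\beta}}{(\langle\sigma\rangle+|\xi|^2)^{2j+2}}\,d\sigma\simeq\langle\xi\rangle^{2s}.
$$
The first inequality in (5.4) now proves necessity. The second proves sufficiency, once $f$ has been multiplied by a cutoff. ∎

**Lemma 5.2.**

(i) *If $j\ge1$, $\beta\le2j+2$ and $\mathcal N(f;U)<\infty$ for a neighborhood $U$ of $x_0$, then $f\in\mathcal X^{\alpha,\beta}$.*

(ii) *If $\beta=0$ and $f\in\mathcal X^{\alpha,0}$, then $\mathcal N(f;U)<\infty$ for some neighborhood $U$ of $x_0$.*

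*Proof.* Fix $N>|s|+2$.

(i) Take a cutoff $\chi$ supported in $U$, and put $\omega=(1+\lambda\operatorname{dist}(x,\operatorname{supp}\chi))^{-N}$. We have $\omega\ge2^{-N}$ on the support of $W_\lambda(\chi Tf)$, and $\omega\lesssim\lambda^{-N}$ outside $U$. By Lemma 3.2 and Proposition 3.1,
$$
\lambda^{-\beta}\|\chi Tf\|_{H^\beta}\lesssim\|\chi Tf\|_{\omega\langle\xi\rangle^\beta}\lesssim\|f\|_{\omega M_\beta}.
$$
Since $M_\beta\lesssim\lambda^2$ by (3.1), we have
$$
\int_1^4\|f\|^2_{\omega M_\beta}\,d\theta\lesssim I_\lambda(f;U)+\lambda^{4-2N}\|f\|^2.
$$
This gives (4.3).

(ii) Take $\chi$ as in (4.3), and choose $U$ with $\chi=1$ near $\overline U$. For $\omega=(1+\lambda\operatorname{dist}(x,U))^{-N}$,
$$
\|f\|_{\omega M_0}\simeq\|\omega Tf\|\lesssim\|\chi Tf\|+\lambda^{-N}\|f\| .
$$
Square, integrate in $\theta$, and sum with the weights $\lambda^{2s}$. ∎

A converse for $\beta>0$ is harder, because $\lambda^{-\beta}\|\cdot\|_{H^\beta}$ gives little control of frequencies much smaller than $\lambda$. The next lemma recovers these frequencies where $|q|$ is large.

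**Lemma 5.3.** *Let $j\ge1$, $\beta\le2j+2$ and $f\in\mathcal X^{\alpha,\beta}$. There are $K\ge1$ and an open neighborhood $U$ of $x_0$ such that*
$$
\sum_{\lambda\in\Lambda}\lambda^{2s}I_\lambda(f;G_\lambda)<\infty,\qquad G_\lambda=\{x\in U:|q(x)|\ge4K\}.\tag{5.5}
$$

*Proof.* Take $\chi$ as in (4.3), and choose $U$ with $\chi=1$ near $\overline U$. Put $k=2j+2$ and fix $N>|s|+2k+2n$. Until $K$ is chosen, all constants are independent of $K$.

Fix $\lambda$ with $G_\lambda\neq\emptyset$. Let $\omega=(1+\lambda\operatorname{dist}(x,G_\lambda))^{-N}$, and let $v=Tf$, which depends on $\theta$. Define
$$
[v]_m^2=\int_1^4\|v\|_m^2\,d\theta,\qquad X=[v]_\omega,\qquad
Y^2=\lambda^{-2\beta}\int_1^4\|\chi v\|^2_{H^\beta}\,d\theta+\lambda^{4-2N}\|f\|^2 .
$$
Then $X<\infty$, and $\sum_\lambda\lambda^{2s}Y^2<\infty$ by (4.3).

*Step 1. A frequency splitting.*

Let $\psi$ be a cutoff at $0$. Write $v=v'+v''$, where
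$$
v'=\psi(D/\lambda)(\chi v),\qquad v''=(1-\psi(D/\lambda))(\chi v)+(1-\chi)v .
$$
On the support of $W_\lambda((1-\chi)v)$ we have $\omega\lesssim\lambda^{-N}$. Moreover, $\|v\|_{\langle\xi\rangle^\beta}\lesssim\lambda^2\|f\|$ by Proposition 3.1 and (3.1). Lemma 3.2 and $k\ge\beta$ therefore give
$$
[v'']_{\omega\langle\xi\rangle^\beta}\lesssim Y,\qquad
[v']_{\omega\langle\xi\rangle^k}\lesssim X,\qquad
\lambda^{-2k}\int_1^4\|\nabla^kv'\|^2d\theta\lesssim Y^2.\tag{5.6}
$$
Applying Lemma 3.3 to $v'$ and using (5.6), we obtain
$$
X\lesssim[v]_{\omega^2}+Y.\tag{5.7}
$$

*Step 2. Averaging in $\theta$.*

We claim that for $|p|\ge2K$ and every $\xi$,
$$
\int_1^4M_0(\theta p,\xi)^2d\theta\lesssim K^{4j}\int_1^4\mathbf 1_{\{|\xi-j\theta p|\ge K\}}M_0(\theta p,\xi)^2d\theta.\tag{5.8}
$$
Let $J=\{\theta\in[1,4]:|\xi-j\theta p|<K\}$ and $\ell=2K/|p|\le1$. Any two points of $J$ are at distance less than $\ell$. Thus both translates $J\pm\ell$ are disjoint from $J$, and at least one of them lies in $[1,4]$.

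This translation moves $\theta p$ by $2K$. By Peetre's inequality, it changes $M_0(\theta p,\xi)$ by a factor of at most $CK^{2j}$ in either direction. This proves (5.8).

*Step 3. Absorption.*

Let $m_K(\xi)=\min(1,\langle\xi\rangle/K)^{2j+1}$. This weight is admissible uniformly in $K$, and it equals $1$ for $|\xi|\ge K$. By Proposition 3.1,
$$
[v]_{\omega^2}^2\simeq\iint\omega(x)^4\Big(\int_1^4M_0(\theta q(x),\xi)^2d\theta\Big)|W_\lambda f|^2\,d\xi\,dx .
$$
Where $|q(x)|<2K$, the Lipschitz bound for $q$ gives $\lambda\operatorname{dist}(x,G_\lambda)\gtrsim K$, and hence $\omega\lesssim K^{-1}$. Where $|q(x)|\ge2K$, we use (5.8). Applying Proposition 3.1 again to each part gives
$$
[v]_{\omega^2}\lesssim K^{-1}X+K^{2j}[v]_{\omega m_K}.
$$
Since $m_K\le1$ and $m_K\le K^{-2j-1}\langle\xi\rangle^k$, (5.6) gives
$$
[v]_{\omega m_K}\lesssim Y+K^{-2j-1}X .
$$
Together with (5.7), these estimates yield $X\le CK^{-1}X+CK^{2j}Y$.

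Now fix $K\ge\max(1,2C)$, so that $X\lesssim Y$. Since $\omega=1$ on $G_\lambda$, Proposition 3.1 and (5.6) give
$$
I_\lambda(f;G_\lambda)\lesssim[v]^2_{\omega\langle\xi\rangle^\beta}\lesssim X^2+Y^2\lesssim Y^2 .
$$
Summation in $\lambda$ proves (5.5). ∎

For $s>0$, the region omitted in (5.5) is controlled by the finer scales.

**Lemma 5.4.** *Let $j\ge1$, $\beta\le2j+2$ and $s>0$. If* (5.5) *holds, then $\mathcal N(f^\sharp;U_1)<\infty$ for every $U_1\Subset U$.*

*Proof.* Increasing $K$ preserves (5.5), so we may assume $K\ge\sup|\nabla^2\tau|$. Then $q$ changes by at most $K$ over a distance $1/\lambda$.

Choose $0\le\zeta\in C_0^\infty(\{8K<|p|<32K\})$ with $\sum_{\mu\in2^{\mathbb Z}}\zeta(\mu p)=1$ for $p\neq0$. Choose $\chi\in C_0^\infty(U)$ equal to $1$ near $\overline{U_1}$. Put
$$
\gamma=\beta-2j-2\le0,\qquad f_\mu=\chi\,\zeta(\mu\nabla\tau)f,\qquad A_\mu=|f_\mu|_{\gamma,\mu}.
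$$

Let $\lambda$ be large. Then $W_\lambda f_\lambda(x,\cdot)$ vanishes unless $x\in G_\lambda$ and $|q(x)|\le33K$. The functions $z\mapsto(\chi\,\zeta(q))(x+z/\lambda)$ are bounded, with all derivatives, uniformly in $x$ and $\lambda$. They are therefore uniformly bounded multipliers of $H^\gamma$. By Lemma 3.2(iii), (3.4) and (3.2),
$$
A_\lambda^2\lesssim I_\lambda(f;G_\lambda).\tag{5.9}
$$

If $x\in U_1\setminus G_\lambda$, then $\chi=1$ and $|q|<5K$ on $x+B_{1/\lambda}$. On that ball, $f^\sharp=\sum_{\mu\ge\lambda}f_\mu$. Since $\gamma\le0$, we have $|\cdot|_{\gamma,\lambda}\le|\cdot|_{\gamma,\mu}$ for $\mu\ge\lambda$. By (3.2),
$$
I_\lambda(f^\sharp;U_1\setminus G_\lambda)^{1/2}\lesssim\Big|\sum_{\mu\ge\lambda}f_\mu\Big|_{\gamma,\lambda}\le\sum_{\mu\ge\lambda}A_\mu .
$$
As $s>0$, Young's inequality for sequences gives
$$
\sum_\lambda\lambda^{2s}\Big(\sum_{\mu\ge\lambda}A_\mu\Big)^2\lesssim\sum_\mu\mu^{2s}A_\mu^2,
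$$
which is finite by (5.9) and (5.5). The contribution of $U_1\cap G_\lambda$ is finite by (5.2) and (5.5). ∎

The last lemma handles the endpoint $s=0$, where (3.3) loses a logarithm.

**Lemma 5.5.** *Let $s=0$ and $0<\beta<2j$. Every real $f\in L^2(\mathbb R^n)$ that vanishes on $Z$ belongs to $\mathcal X^{\alpha,\beta}$.*

*Proof.* Write $|\cdot|_\gamma$ for $|\cdot|_{\gamma,\lambda}$. For $|h|\ge1$, let $S_hv=v(\cdot+h/\lambda)$ and $T^h=S_hTS_{-h}$. Since
$$
\int_{|h|\ge1}|e^{ih\cdot\xi}-1|^2\frac{dh}{|h|^{n+2\beta}}\gtrsim\min(1,|\xi|)^{2\beta},
$$
we have
$$
\lambda^{-2\beta}\|v\|_{H^\beta}^2\lesssim\lambda^{-2\beta}\|v\|^2+\int_{|h|\ge1}|S_hv-v|_\beta^2\,\frac{dh}{|h|^{n+2\beta}} .
$$
By (4.3), it is therefore enough to prove, uniformly in $\theta$, that
$$
\sum_\lambda|S_hTf-Tf|_\beta^2\lesssim\log^2(2|h|)\,\|f\|^2.\tag{5.10}
$$
We use the decomposition
$$
S_hTf-Tf=T^h(S_hf-f)+(T^h-T)f.
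$$

*Step 1. The first term.*

Proposition 3.1 and (3.1) give
$$
|Tv|_\beta\lesssim|v|_{\beta-2j},\qquad|Tv|_\beta\lesssim\|\langle q\rangle^{\beta-2j}v\|,\qquad|Tv|_{2j}\lesssim\|v\|.\tag{5.11}
$$
By translation, the same bounds hold for $T^h$, with $S_hq$ in place of $q$. Since $\beta<2j$,
$$
\sup_\eta\sum_\lambda\langle\eta/\lambda\rangle^{2\beta-4j}|e^{ih\cdot\eta/\lambda}-1|^2\lesssim\log(2|h|).
$$
Hence $T^h(S_hf-f)$ satisfies the bound in (5.10).

*Step 2. An off-diagonal estimate.*

We show that there are $A,\varepsilon>0$ such that, for $0<\delta\le1$,
$$
|(T^h-T)v|_\beta\lesssim\min(1,|h|^A\delta^\varepsilon)\|v\|\tag{5.12}
$$
in each of the following cases:

- (a) $v$ vanishes outside $\{|q|\ge1/\delta\}$;
- (b) $v$ vanishes outside $\{|q|\le\delta\}$, and $\delta\ge1/\lambda$.

Case (a) follows from (5.11) and $\langle q\rangle\lesssim|h|\langle S_hq\rangle$.

For case (b), let $\rho=|q|+|\nabla^2\tau|+1/\lambda$. Taylor's formula gives
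$$
\begin{aligned}
q(x+z/\lambda)&=q(x)+\nabla^2\tau(x)z+O(|z|^2/\lambda),\\
\nabla^2\tau(x+z/\lambda)&=\nabla^2\tau(x)+O(|z|/\lambda).
\end{aligned}\tag{5.13}
$$
Thus $\rho$ is admissible, and $|S_hE-E|\lesssim|h|^3\rho$. Telescoping the product $T^h-T$ and applying Proposition 3.1, we get
$$
\|(T^h-T)v\|\lesssim\sum_{k<j}\|(S_hE-E)T_kv\|\lesssim|h|^3\|v\|_{\rho\langle\xi\rangle^{-2}}.\tag{5.14}
$$

Let $P_x=\{z\in B_1:|q(x+z/\lambda)|\le\delta\}$. If $P_x$ is nonempty, then (5.13) gives $\rho(x)\lesssim\delta+|\nabla^2\tau(x)|\lesssim1$. If in addition $\nabla^2\tau(x)\neq0$, then $P_x$ lies in a slab of width $C\delta/|\nabla^2\tau(x)|$. In all cases, $\rho(x)|P_x|\lesssim\delta$.

Choose $r\in(1,2)$ with $L^r(\mathbb R^n)\subset H^{-2}(\mathbb R^n)$, and put $\varepsilon_1=\frac1r-\frac12$. By (3.4) and Hölder's inequality,
$$
\|v\|^2_{\rho\langle\xi\rangle^{-2}}\lesssim\int\rho(x)^2|P_x|^{2\varepsilon_1}\|g\,v(x+\cdot/\lambda)\|^2dx\lesssim\delta^{2\varepsilon_1}\|v\|^2 .
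$$
Insert this in (5.14), and interpolate with the last bound in (5.11). Since $\beta<2j$, we obtain (5.12) in case (b).

*Step 3. The second term.*

For $\mu\in2^{\mathbb Z}$, put $f_\mu=\mathbf 1_{\{1\le\mu|\nabla\tau|<2\}}f$ and $\kappa(\mu)=\min\big(1,|h|^A\min(\mu,1/\mu)^\varepsilon\big)$. We apply case (a) to each $f_\mu$ with $\mu\le\lambda$, taking $\delta=\mu/\lambda$. We apply case (b) to each $f_\mu$ with $\lambda<\mu\le\lambda^2$, taking $\delta=2\lambda/\mu$, and to $\sum_{\mu>\lambda^2}f_\mu$, taking $\delta=1/\lambda$. This gives
$$
|(T^h-T)f|_\beta\lesssim\sum_\mu\kappa(\lambda/\mu)\|f_\mu\|+\kappa(\lambda)\|f\| .
$$
We have $\sum_\mu\kappa(\mu)\lesssim\log(2|h|)$ and $\sum_\mu\|f_\mu\|^2=\|f\|^2$. Young's inequality completes the proof of (5.10). ∎

*Proof of Theorem 2.1.* Take $f=y_0$ near $x_0$. By Proposition 4.1, we must show that $f\in\mathcal X^{\alpha,\beta}$ if and only if (A) and (B) hold. For $j=0$ we have $f^\sharp=0$, so we may assume $j\ge1$ in Steps 1 and 3.

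*Step 1. Condition* (B) *implies $f^\sharp\in\mathcal X^{\alpha,\beta}$.*

This is clear if $\alpha+\beta\ge2j+\frac12$. Otherwise $s+\beta-2j<0$ by (1.3), and there are three cases.

- If $s>0$ or $s=\beta=0$, apply Lemma 5.2(i).
- If $s=0<\beta$, apply Lemma 5.5.
- If $s<0$, then $\lambda^{2s}\langle q\rangle^{2\beta-4j}\lesssim\lambda^{2s}+\lambda^{2(s+\beta-2j)}$, which is summable. Apply (3.3) and Lemma 5.2(i).

By Lemma 5.1, condition (A) implies $f^\flat\in\mathcal X^{\alpha,\beta}$. Thus (A) and (B) together are sufficient. From now on, assume $f\in\mathcal X^{\alpha,\beta}$.

*Step 2. Condition* (A) *holds when $\alpha\ge j+\frac12$.*

We have $f\in\mathcal X^{j+1/2,0}$, and $s=0$ for this pair of exponents. Since $q=0$ on $Z$, Lemma 5.2(ii) gives
$$
\sum_\lambda\int_{U\cap Z}\int_{B_1}|W_\lambda f|^2\,d\xi\,dx<\infty .
$$
By (3.5), $f=0$ almost everywhere on $U\cap Z$.

*Step 3. Condition* (B) *holds.*

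Suppose first that $\alpha+\beta\ge2j+\frac12$. Decreasing $\alpha$ and $\beta$, we may assume equality. Then $s+\beta-2j=0$, and Lemma 5.3 applies. Any compact set $A\subset U\setminus Z$ lies in $G_\lambda$ for large $\lambda$. By (3.2), with a constant depending on $A$,
$$
\int_A\int_{B_1}|W_\lambda f|^2\,d\xi\,dx\lesssim\lambda^{2s}I_\lambda(f;G_\lambda)\longrightarrow0 .
$$
By (3.5), $f^\sharp=0$ on $U$.

Suppose next that $\alpha+\beta<2j+\frac12$. For $s>0$, apply Lemmas 5.3 and 5.4. For $s=\beta=0$, we have $\alpha=j+\frac12$. Step 2 then gives $f=f^\sharp$ near $x_0$, and Lemma 5.2(ii) applies.

*Step 4. Condition* (A) *holds when $\alpha<j+\frac12$.*

Steps 3 and 1 give $f^\sharp\in\mathcal X^{\alpha,\beta}$. Hence $f^\flat=f-f^\sharp\in\mathcal X^{\alpha,\beta}$, and Lemma 5.1 gives $f^\flat\in H^s_{loc}(x_0)$.

Finally, smoothness outside $\Sigma$ is part of Proposition 4.1. If $y$ is smooth near $(j\tau(x_0),x_0)$, then (A) and (B) with large $\alpha$ force $y_0=0$ near $x_0$. ∎

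### 5.2 Proof of Theorem 2.3

Take $f=\chi y_0$, where $\chi$ is a cutoff at $x_0$ with small support.

*Step 1. Sufficiency.*

Recall that $s+\beta-2j<0$. For $x\notin Z$, splitting the sum at $\lambda=|\nabla\tau(x)|^{-1}$ gives
$$
\sum_\lambda\lambda^{2s}\langle\lambda\nabla\tau\rangle^{2\beta-4j}\lesssim
\begin{cases}|\nabla\tau|^{-2s},&s>0,\\ \log(2+|\nabla\tau|^{-1}),&s=0.\end{cases}
$$
Both sufficiency statements follow from (3.3), applied to $f^\sharp$.

*Step 2. Necessity.*

Assume that $s>0$, $f\in H^s(\mathbb R^n)$ and $\mathcal N(f^\sharp;U)<\infty$. Choose $\kappa\in C_0^\infty(\{g>0\})$ with integral $1$ and with vanishing moments of orders $1,\dots,\lfloor s\rfloor+1$. Put
$$
J_\lambda f(x)=\int\kappa(z)f(x+z/\lambda)\,dz .
$$
The Fourier multiplier of $1-J_\lambda$ is $O(\min(1,|\eta|/\lambda)^{s+1})$. Therefore
$$
\sum_\lambda\lambda^{2s}\|f-J_\lambda f\|^2\lesssim\|f\|^2_{H^s}.
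$$

Let $U_\lambda=\{x\in U:1\le\lambda|\nabla\tau(x)|<2\}$. The number $J_\lambda f(x)$ is the pairing of $g\,f(x+\cdot/\lambda)$ with the fixed test function $\kappa/g$. By (3.4), (3.2) and (5.2), for large $\lambda$,
$$
\int_{U_\lambda}|J_\lambda f|^2dx\lesssim I_\lambda(f^\sharp;U).
$$
Hence $\sum_\lambda\lambda^{2s}\int_{U_\lambda}|f|^2<\infty$. The sets $U_\lambda$ cover $\{x\in U:0<|\nabla\tau|<2\}$, so (2.1) follows. ∎

### 5.3 Proof of Theorem 2.4

We use the following standard facts about microlocal Sobolev regularity [6, Section 18.1], [8, Chapters II and VI].

- A distribution lies in $H^r_{loc}(z)$ if and only if it is microlocally $H^r$ at every nonzero covector over $z$.
- Microlocal regularity is invariant under diffeomorphisms, acting on covectors in the usual way.
- An operator with symbol in $S^d_{\varrho,0}$, $0<\varrho\le1$, maps microlocal $H^r$ regularity to microlocal $H^{r-d}$ regularity. For a differential operator of order $d$, the converse holds at elliptic covectors.

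Let $w=e^{-t}y$. Then $Lw=c\,\Theta w$ near $z_k$ for every $k\ge1$. For $(\sigma,\xi)\neq0$, put $\zeta_k=(\sigma,\xi-k\sigma\nabla\tau(x_0))$. Then $Lw$ is $H^r$ at $(z_k,\zeta_k)$ if and only if $w$ is $H^r$ at $(z_{k-1},\zeta_{k-1})$. Each backward step loses at most two derivatives, which proves (i).

The operator $L$ is elliptic at $\zeta_k$ unless $\xi=k\sigma\nabla\tau(x_0)$. At an elliptic covector, a forward step gains two derivatives. At any covector it gains at least one, because $L^{-1}$ has its symbol in $S^{-1}_{1/2,0}$.

If $\nabla\tau(x_0)\neq0$, the equality $\xi=k\sigma\nabla\tau(x_0)$ holds for at most one $k$. Thus $j$ steps gain at least $2j-1$ derivatives. Since $\zeta_j$ ranges over all nonzero covectors, (ii) follows. ∎

## 6. Examples

Let $j\ge1$, $a(x_0)\neq0$ and $\phi\in C_0^\infty(Q)$. Theorems 2.1 and 2.3 give the following exact ranges.

| Delay near $x_0$ | Datum | $y\in H^{\alpha,\beta}_{loc}(j\tau(x_0),x_0)$ if and only if |
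|---|---|---|
| constant | smooth, $y_0(x_0)\ne0$ | $\alpha<j+\frac12$ |
| $\nabla\tau(x_0)\neq0$ | any $y_0\in L^2$ with $x_0\in\operatorname{supp}y_0$ | $\alpha+\beta<2j+\frac12$ |
| $\lvert\nabla\tau\rvert\simeq\lvert x-x_0\rvert^k$, $k\ge1$ | smooth, $y_0(x_0)\neq0$ | $\alpha+\beta<2j+\frac12$ and $2\alpha+\beta<2j+1+\frac n{2k}$ |

In the last two rows, $Z$ has measure zero near $x_0$, so (A) is automatic. In the second row the weights in Theorem 2.3 are bounded. In the third row, (2.1) holds exactly when $2ks<n$, and the logarithmic integral is finite.

The second row shows that at a regular point of the delay, each return gains two time derivatives instead of one. The regularity there does not depend on the smoothness of the datum. The third row includes nondegenerate critical points, for which $k=1$. At such points the regularity also depends on the space dimension.

## 7. Appendices

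### 7.1 Proof of Lemma 3.2

We follow the almost-diagonalization argument of [2, 5]. A dilation reduces the lemma to $\lambda=1$. Put $g_{x,\xi}(z)=g(z-x)e^{i\xi\cdot(z-x)}$, so that $W_1v=(2\pi)^{-n/2}(v,g_{x,\xi})$. The inversion formula
$$
v=(2\pi)^{-n/2}\iint W_1v(x,\xi)\,g_{x,\xi}\,dx\,d\xi
$$
holds for tempered distributions [5, Chapter 11]. For either operator $P$ in (i) or (ii), it gives
$$
|W_1(Pv)(x',\xi')|\lesssim\iint|(Pg_{x,\xi},g_{x',\xi'})|\,|W_1v(x,\xi)|\,dx\,d\xi.\tag{7.1}
$$

(i) Up to a unimodular factor, the inner product in (7.1) equals
$$
\int b(\eta)\,\mathcal Fg(\eta-\xi)\,\overline{\mathcal Fg(\eta-\xi')}\,e^{i(x'-x)\cdot\eta}\,d\eta .
$$
Since $\mathcal Fg$ is a Schwartz function, integration by parts bounds this by
$$
C_N\langle\xi\rangle^\gamma(1+|x-x'|+|\xi-\xi'|)^{-N}
$$
for every $N$. Multiply (7.1) by $m(x',\xi')$, use admissibility, and apply Young's inequality with $N>N_0+2n$.

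(ii) We have $be^{i\varphi}g_{x,\xi}=e^{i\varphi(x)}\tilde g_{x,\xi+\nabla\varphi(x)}$, where
$$
\tilde g(z)=g(z)\,b(x+z)\,e^{i(\varphi(x+z)-\varphi(x)-z\cdot\nabla\varphi(x))}.
$$
The functions $\tilde g$ form a bounded subset of $C_0^\infty(B_1)$ as $x$ varies. Hence the inner product is bounded by
$$
C_N(1+|x-x'|+|\xi+\nabla\varphi(x)-\xi'|)^{-N}.
$$
The map $(x,\xi)\mapsto(x,\xi+\nabla\varphi(x))$ preserves measure, so we conclude as in (i).

(iii) By Plancherel's theorem, $\|v\|_m^2$ equals
$$
\iint m(x-z)^2g(z)^2|v(x)|^2\,dz\,dx\qquad\text{or}\qquad\iint m(\eta+z)^2|\mathcal Fg(z)|^2|\mathcal Fv(\eta)|^2\,dz\,d\eta
$$
in the two cases. By admissibility, the $z$-integrals of the weights are comparable to $m(x)^2$ and $m(\eta)^2$, respectively. ∎

### 7.2 Proof of Lemma 3.3

Again we may take $\lambda=1$. Let $r\ge1$. By the iterated Poincaré inequality, there is a polynomial $\pi$ of degree less than $k$ with
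$$
\|v-\pi\|_{L^2(B_r)}\lesssim r^k\|\nabla^kv\|_{L^2(B_r)}.
$$
Also $\|\pi\|_{L^2(B_r)}\lesssim r^{k+n}\|\pi\|_{L^2(B_1)}$. Therefore
$$
\|v\|_{L^2(B_r)}\lesssim r^{2k+n}\big(\|v\|_{L^2(B_1)}+\|\nabla^kv\|_{L^2(B_r)}\big).\tag{7.2}
$$

Let $d=1+\operatorname{dist}(x,G)$, and let $\{x_i\}$ be a maximal $1$-separated subset of $G$. The closed balls of radius $r$ about the $x_i$ cover $\{d\le r\}$ and have overlap $O(r^n)$. The unit balls about the $x_i$ lie in $\{d\le2\}$. Squaring the translates of (7.2) and summing gives
$$
\int_{d\le r}|v|^2\lesssim r^{4k+3n}\Big(\int_{d\le2}|v|^2+\|\nabla^kv\|^2\Big).
$$
Multiply by $r^{-2N}$ and sum over $r\in\Lambda$. The series converges because $2N>4k+3n$. Since $\omega\ge2^{-N}$ on $\{d\le2\}$, the lemma follows. ∎
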